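\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sat}{sat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Exact and optimally precise ciphertext-only attacks on the SC-CNN-based Chaotic Masking System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chaotic masking system with feedback that realizes the Chua circuit as a State Controlled Cellular Neural Network has so far been attacked by filtering and by numerical search. Here it is broken with proofs, for every key and every bounded analytic plaintext, including band-limited plaintexts of any bandwidth and amplitude. A ciphertext segment determines the key if and only if the orbit crosses a breakpoint of the nonlinearity during it. With two crossings, the key is always given by a nonsingular linear system in six unknowns. From samples with error $\eps$, the key is computed to within $\eps$ times a power of $\ln(1/\eps)$, and the numbers of samples and operations are polynomial in $\ln(1/\eps)$. The best precision that any attack can reach is also determined, up to a constant factor.
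\end{abstract}

\sloppy
\parskip=6pt

\section{Introduction}

Chaos synchronization~\cite{Pecora90} gave rise to many analog cryptosystems, and to many attacks on them~\cite{Li07}. The Chua circuit is one of the generators most often used, and it can be assembled from three cells of a State Controlled Cellular Neural Network (SC-CNN)~\cite{Arena95}. K{\i}l{\i}\c{c}, Al\c{c}{\i} and G\"unay~\cite{Kilic04,Gunay05} combined this realization with masking with feedback~\cite{Milanovic96}. In dimensionless time their transmitter is
\begin{align}\label{tx}
 \dot x&=\alpha y-bx+a\sat(x),\nonumber\\
 \dot y&=-y+z+m,\\
 \dot z&=-\beta y,\nonumber
\end{align}
where $\sat(x)=\frac12(|x+1|-|x-1|)$, $s(t)$ is the plaintext and $m(t)=x(t)+s(t)$ is the ciphertext. The coefficients are related to the usual slopes $m_0,m_1$ by
\[
 b=\alpha m_1,\qquad c=\alpha m_0,\qquad a=b-c .
\]
The receiver runs Eqs.~\eqref{tx} with the received $m$ as input, and subtracts its first variable from $m$. The published example has $\alpha=9$, $\beta=100/7$, $m_0=-1/7$, $m_1=2/7$ and a sinusoidal plaintext.

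The closest earlier work is that of Orue et al.~\cite{Orue07}, with journal version~\cite{Orue09}. They recovered the plaintext approximately by filtering the output of a mismatched receiver. They also found the parameters of the example to five or six digits, by an iterative search that minimizes the decoding error above 6.5~kHz. That method needs a spectral gap between the plaintext and the fast oscillation of the circuit. Its support is experimental: neither the uniqueness of the minimum nor the convergence of the search is proved.

Other attacks on systems of this kind use adaptive synchronization or adaptive observers~\cite{Dedieu97,Liu08}. The parameters can also be computed from derivatives of the driving variable~\cite{Beth94,Liu04}, but in Eqs.~\eqref{tx} that variable is hidden by an unknown plaintext. Identifiability was developed as a cryptanalytic tool in~\cite{Anstett06}, where it leads to known-plaintext attacks on polynomial systems.

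The attack given here uses the ciphertext alone, and needs no spectral gap, search range or initial guess. When $x$ crosses $\pm1$, the ciphertext changes from the output of one linear system to the output of another, and both are driven by the same plaintext. The plaintext can therefore be eliminated. This elimination is a form of the cross-relation used in blind multichannel identification~\cite{Xu95}, with the two channels supplied by the two sides of a breakpoint. The main work lies in showing that no plaintext can make the resulting equations ambiguous.

Section~\ref{sec:problems} derives the relation that the ciphertext satisfies. Section~\ref{sec:exact} breaks the system with exact data (Theorems~\ref{th:two} and~\ref{th:one}). Section~\ref{sec:noise} breaks it with noisy samples and finds the optimal precision (Theorems~\ref{th:noise} and~\ref{th:opt}).

\section{Problems with the piecewise-linear transmitter}\label{sec:problems}

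\subsection{Keys and admissible plaintexts}

As in~\cite{Orue07}, the parameters are taken as the key. A \emph{key} is any
\[
 K=(\alpha,\beta,b,c),\qquad \alpha>0,\quad \beta>0,\quad c<0<b .
\]
The last condition is $m_0<0<m_1$, so the reduced key space of~\cite{Orue07} is included. A plaintext is \emph{admissible} if it is bounded and real-analytic on $\R$. Every bounded band-limited signal is admissible, by the Paley--Wiener--Schwartz theorem. A \emph{transmission} consists of a key, an initial state and an admissible plaintext. The opponent knows none of them.

Some regularity has to be assumed. A receiver with any key turns $m$ into a function that differs from $s$ by a function with Lipschitz derivative. If that function were allowed as a plaintext, the wrong key would explain the ciphertext exactly.

Write $D=d/dt$ and
\[
 L(\lambda)=\lambda^2+\lambda+\beta,\qquad
 P_u(\lambda)=(\lambda+u)L(\lambda)-\alpha\lambda\quad(u=b,c).
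\]
The roots of $L$ have negative real part. Neither $P_b$ nor $P_c$ has a root in common with $\lambda L$.

\subsection{Visible crossings}

The first of Eqs.~\eqref{tx} reads $\dot x=\alpha y-cx$ in the \emph{inner} region $|x|\le1$. It reads $\dot x=\alpha y-bx+a\sigma$ in the \emph{outer} region $\sigma x\ge1$, where $\sigma=\pm1$. A \emph{crossing} is a time at which $|x|-1$ changes sign. Every jump from one scroll to the other contains two crossings.

Suppose that $x(t_0)=\sigma$. Solve the inner and the outer linear transmitter on all of $\R$, with the plaintext $s$ and the true state at $t_0$. Mark the two solutions, which are analytic, with the subscripts $I$ and $O$, and put
\[
 m_I=x_I+s,\qquad m_O=x_O+s,\qquad F=m_O-m_I=x_O-x_I .
\]
Since $L(D)y=\dot m$ in both systems,
\begin{equation}\label{branches}
 L(D)(D+c)x_I=\alpha\dot m_I,\qquad L(D)(D+b)x_O=\alpha\dot m_O+a\beta\sigma .
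\end{equation}
The differences $F$, $Y=y_O-y_I$ and $Z=z_O-z_I$ vanish at $t_0$ and satisfy
\begin{equation}\label{diff}
 \dot F=\alpha Y-bF-a(x_I-\sigma),\qquad \dot Y=-Y+Z+F,\qquad \dot Z=-\beta Y .
\end{equation}

\begin{lemma}\label{lem:cross}
A bounded segment contains finitely many crossings, and $m$ is analytic between them. At a crossing $t_0$, the ciphertext coincides with $m_I$ on one side and with $m_O$ on the other. Let $G=\pm F$ be the right branch minus the left one. Then $G$ has a zero of order $k+1$ at $t_0$, where $k$ is the odd order of contact of $x$ with $\sigma$, and $G^{(k+1)}(t_0)$ has the sign of $-\sigma$.
\end{lemma}

\begin{proof}
Let $x(t_0)=\sigma$. If $x_I\equiv\sigma$, then $x\equiv\sigma$ and there are no crossings. Otherwise $x_I-\sigma\sim\gamma(t-t_0)^k$ for some $\gamma\ne0$ and $k\ge1$, and Eqs.~\eqref{diff} give
\[
 F\sim-\frac{a\gamma}{k+1}(t-t_0)^{k+1}.
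\]
Thus $x_I-\sigma$ and $x_O-\sigma$ have the same leading term. On each side of $t_0$ exactly one of the two solutions lies in its own region, and by uniqueness it is the true orbit. Hence the zeros of $|x|-1$ are isolated. For even $k$ the same branch serves on both sides. For odd $k$ there is a crossing, with $G=F$ if $\sigma\gamma>0$ and $G=-F$ if $\sigma\gamma<0$. The sign rule follows because $a>0$.
\end{proof}

The ciphertext therefore reveals the crossings, their signs $\sigma$ and the two branches. The intervals into which the crossings divide a segment will be called \emph{arcs}. They are alternately inner and outer, so there are only two ways to label them.

\subsection{A relation free of the plaintext}

Eqs.~\eqref{diff} give $L(D)Y=\dot F$, and so $P_b(D)F=-aL(D)x_I+a\beta\sigma$. Applying $D+c$ and using Eqs.~\eqref{branches},
\begin{equation}\label{rel}
 (D+c)P_b(D)F+\alpha a\,\dot m_I-a\beta c\,\sigma=0 .
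\end{equation}
Neither the plaintext nor the state appears here. The relation can be written as
\begin{equation}\label{lin}
 F^{(4)}+\theta\cdot\Phi=0,\qquad \Phi=(F^{(3)},\ddot F,\dot F,F,\dot m_I,\sigma),
\end{equation}
where
\begin{align*}
 \theta_1&=1+b+c, & \theta_2&=\beta-\alpha+b+c+bc, & \theta_3&=\beta(b+c)+bc-\alpha c,\\
 \theta_4&=\beta bc, & \theta_5&=\alpha a, & \theta_6&=-a\beta c .
\end{align*}
With the wrong labeling, $(F,m_I)$ is replaced by $(-F,m_I+F)$. Then $\Phi$ undergoes an invertible linear transformation, and Eq.~\eqref{lin} holds with the vector
\begin{equation}\label{swap}
 (\theta_1,\ \theta_2,\ \theta_3-\theta_5,\ \theta_4,\ -\theta_5,\ -\theta_6).
\end{equation}
Since $\theta_5>0$, the sign of the fifth coefficient identifies the right labeling.

\begin{lemma}\label{lem:inv}
The key is an explicit smooth function of $\theta$. The state at a crossing is an explicit smooth function of $K$, $\sigma$, $m(t_0)$, $\ddot F(t_0)$ and $F^{(3)}(t_0)$.
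\end{lemma}

\begin{proof}
Put
\[
 \rho=1+\frac{\theta_6}{\theta_4},\qquad S=\theta_1-1,\qquad
 U=\theta_3-(\theta_2-S)S-\frac{\theta_5}{1-\rho}.
\]
Substitution gives $\rho=c/b<0$, $S=b+c$, $(1-S)\,bc=U$ and $(1+\rho)^2bc=\rho S^2$. If $\rho=-1$ then $S=0$, so the two coefficients of $bc$ do not vanish together. Hence
\begin{equation}\label{key}
\begin{gathered}
 \Pi=bc=\frac{(1-S)U+\rho S^2(1+\rho)^2}{(1-S)^2+(1+\rho)^4},\\
 b=\sqrt{\Pi/\rho},\qquad c=\rho b,\qquad \beta=\theta_4/\Pi,\qquad \alpha=\theta_5/(b-c).
\end{gathered}
\end{equation}
At $t_0$ one has $Y=\dot Y=\ddot Y=0$. Differentiating the first of Eqs.~\eqref{diff} gives, at $t_0$,
\begin{equation}\label{state}
\begin{gathered}
 x=\sigma,\qquad \dot x=-\ddot F/a,\qquad \ddot x_I=-(F^{(3)}+b\ddot F)/a,\\
 y=(\dot x+c\sigma)/\alpha,\qquad z=y-m+(\ddot x_I+c\dot x)/\alpha .
\end{gathered}
\end{equation}
This proves the second assertion.
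\end{proof}

For the published example,
\[
 \theta=\left(\tfrac{16}{7},\ \tfrac{160}{49},\ \tfrac{1305}{49},\ -\tfrac{16200}{343},\ \tfrac{243}{7},\ \tfrac{24300}{343}\right).
\]
This gives $\rho=-\frac12$, $S=\frac97$, $U=\frac{324}{343}$ and $\Pi=-\frac{162}{49}$, and Eqs.~\eqref{key} return $b=\frac{18}{7}$, $c=-\frac97$, $\beta=\frac{100}{7}$ and $\alpha=9$.

\section{Breaking the system by breakpoint analysis}\label{sec:exact}

\subsection{Degenerate crossings}

Eq.~\eqref{lin} determines $\theta$ unless the six components of $\Phi$ are linearly dependent. The next lemma describes that case. The Laplace transform of $f(t_0+\cdot)$ is denoted by $\mathcal Lf$.

\begin{lemma}\label{lem:deg}
Suppose that $e\cdot\Phi\equiv0$ at a crossing $t_0$, for some $e\in\R^6\setminus\{0\}$. Then $e_5\ne0$, and the monic quartic
\begin{equation}\label{Q}
 Q(\lambda)=(\lambda+c)P_b(\lambda)-\frac{\theta_5}{e_5}(e_1\lambda^3+e_2\lambda^2+e_3\lambda+e_4)
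\end{equation}
has $Q(0)\ne0$. For some $\kappa\ne0$,
\begin{equation}\label{lap}
 \mathcal LF=\frac{\kappa L}{\lambda Q},\qquad
 \mathcal Lx_I=\frac\sigma\lambda-\frac{\kappa P_b}{a\lambda Q}.
\end{equation}
The first fraction is in lowest terms, and its residue at $0$ is $a\sigma/b$. Moreover
\begin{equation}\label{speed}
 \sigma\dot x(t_0)=-\frac{Q(0)}{\beta b},
\end{equation}
and $s$ is a constant plus at most two sinusoids.
\end{lemma}

\begin{proof}
If $e_5\ne0$, define $Q$ by Eq.~\eqref{Q}. If $e_5=0$, then $e_1\lambda^3+\dots+e_4$ is not the zero polynomial; let $Q$ be its monic multiple. In both cases $Q(D)F$ is constant. Since $F(t_0)=\dot F(t_0)=0$ and $F\not\equiv0$,
\[
 \mathcal LF=\frac{B}{\lambda Q},\qquad B\ne0,\qquad \deg B\le\deg Q-2\le2 .
\]
Eqs.~\eqref{diff} give
\begin{equation}\label{xI}
 \mathcal Lx_I=\frac\sigma\lambda-\frac{P_b}{aL}\,\mathcal LF .
\end{equation}
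Thus $F$, $x_I$ and $x_O$ are exponential polynomials. By Eqs.~\eqref{branches},
\begin{equation}\label{sdot}
 \alpha\dot s=P_c(D)x_I=P_b(D)(x_O-a\sigma/b),
\end{equation}
so $s$ is one as well. Being bounded on $\R$, it is a constant plus sinusoids. Therefore $\dot s$ has no term $t^je^{\mu t}$ with $\mu$ a root of $\lambda L$. As $P_b$ and $P_c$ do not vanish at such a root, neither $x_I$ nor $x_O-a\sigma/b$ has such a term.

Two consequences follow. First, $F-a\sigma/b$ has no such term, so $\mathcal LF$ has a simple pole at $0$ with residue $a\sigma/b$. Second, by Eq.~\eqref{xI}, $(\mathcal LF)/L$ has no pole at the roots of $L$.

The second fact shows that $L$ divides $B$. Hence $B=\kappa L$ and $\deg Q=4$, so $e_5\ne0$. It also shows that $Q$ is coprime to $L$. The first fact now gives $Q(0)\ne0$ and $\kappa\beta/Q(0)=a\sigma/b$. The expansion of $\mathcal LF$ at infinity gives $\kappa=\ddot F(t_0)=-a\dot x(t_0)$, and Eq.~\eqref{speed} follows. Finally, by Eq.~\eqref{sdot}, each frequency of $s$ accounts for a conjugate pair of roots of $Q$.
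\end{proof}

\subsection{Key determination in closed form}

A segment will be called \emph{regular} if $e=0$ is the only vector with $e\cdot\Phi\equiv0$ at all of its crossings.

\begin{theorem}\label{th:two}
For every transmission, each segment with at least two crossings is regular. A segment with one crossing is regular unless the plaintext is a constant plus at most two sinusoids. On a regular segment, take any small interval $H_j$ around each crossing, with its own $F_j$ and $\Phi_j$. Then
\begin{equation}\label{gram}
 \Big(\sum_j\int_{H_j}\Phi_j\Phi_j^{\mathsf T}dt\Big)\,\theta=-\sum_j\int_{H_j}F_j^{(4)}\Phi_j\,dt
\end{equation}
is a nonsingular system, and Eqs.~\eqref{key} and~\eqref{state} give the key and the state.
\end{theorem}

\begin{proof}
Suppose that some $e\ne0$ annihilates $\Phi$ at two consecutive crossings. The polynomial in Eq.~\eqref{Q} is the same at both. By Eq.~\eqref{speed}, $\sigma\dot x$ has the same nonzero value at both. This is impossible, since the orbit enters the inner region at one of them and leaves it at the other.

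The second assertion is part of Lemma~\ref{lem:deg}. By analyticity, the matrix in Eq.~\eqref{gram} is positive definite on a regular segment. The equation itself follows from Eq.~\eqref{lin}, and the labeling is fixed by Eq.~\eqref{swap}.
\end{proof}

A receiver started from the recovered state reproduces $x$, so it returns the plaintext exactly, with no transient. In particular, a single jump between the scrolls breaks the system.

For almost all plaintexts, in the following sense, finite smoothness is enough.

\begin{proposition}\label{prop:jet}
Fix a key, a state at a crossing $t_0$ with $\dot x(t_0)\ne0$, and the value $s(t_0)$. Let $s$ be only of class $C^9$. For Lebesgue-almost every value of $(\dot s,\dots,s^{(6)})(t_0)$, the system
\begin{equation}\label{jet}
 F^{(i+4)}(t_0)+\theta\cdot\Phi^{(i)}(t_0)=0,\qquad i=0,\dots,5,
\end{equation}
is nonsingular. Thus the one-sided derivatives of $m$ at $t_0$, up to order nine, give the key.
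\end{proposition}

\begin{proof}
The derivation of Eq.~\eqref{lin} remains valid, and the equation can be differentiated five times. Write $f_i=F^{(i)}(t_0)$. Use Eq.~\eqref{lin} to replace the column of $\dot m_I$ by that of $-F^{(4)}/\theta_5$, and expand along the column of $\sigma$. The determinant becomes
\[
 \pm\theta_5^{-1}\det(f_{i+j+1})_{0\le i,j\le4}.
\]
The values $f_1,f_2,f_3$ are fixed by the hypotheses. The Hankel determinant is a nonzero polynomial in $f_4,\dots,f_9$, since its term of highest degree in $f_5$ is $\pm f_5^5$. The maps
\[
 (\dot s,\dots,s^{(6)})(t_0)\mapsto(\dot m_I,\dots,m_I^{(6)})(t_0)\mapsto(f_4,\dots,f_9)
\]
are affine and triangular, with diagonal entries $1$ and $-\theta_5$ respectively. The singular values of the plaintext derivatives therefore form a null set.
\end{proof}

\subsection{One crossing is necessary and sufficient}

Even a single degenerate crossing leaves no ambiguity.

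\begin{theorem}\label{th:one}
Consider the ciphertext of a transmission on an open time interval. If the interval contains a crossing, every transmission that emits the same ciphertext there has the same key and the same plaintext. If it contains no crossing, infinitely many keys emit that ciphertext.
\end{theorem}

\begin{proof}
Suppose first that there is no crossing. If the orbit stays in the inner region, $b$ can be changed freely with $c$ fixed. If it stays in the region $\sigma x\ge1$, then for any $u>0$ the triple $(x,s,c)$ can be replaced by $(x+\sigma u,\ s-\sigma u,\ c-bu)$. In neither case does $m$ change.

Now let $t_0$ be a crossing, and mark a second transmission with a tilde. By Lemma~\ref{lem:cross}, it also has a crossing at $t_0$, with the same $\sigma$ and with $\tilde F=\pm F$.

Suppose that $\tilde F=-F$. By Eq.~\eqref{swap}, Eq.~\eqref{lin} holds for two vectors whose fifth entries have opposite signs. Lemma~\ref{lem:deg} then applies to both transmissions. The residues at $0$ give $a/b=-\tilde a/\tilde b$, although both quotients are positive. Hence $\tilde F=F$ and $\tilde m_I=m_I$.

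If $\tilde\theta=\theta$, Lemma~\ref{lem:inv} shows that the keys and the states at $t_0$ agree. Then $\tilde x=x$ on the interval, and so $\tilde s=s$. It remains to exclude $e=\theta-\tilde\theta\ne0$.

In that case Lemma~\ref{lem:deg} applies to both transmissions. The reduced form of $\mathcal LF$ and its residue show that they share $\beta$, $\kappa$, $Q$ and $\rho=c/b$. Put
\begin{gather*}
 d=\frac1b-\frac1{\tilde b},\qquad q_2=\frac1{\alpha b}-\frac1{\tilde\alpha\tilde b},\\
 q_1=(1+\rho)\Big(\frac1\alpha-\frac1{\tilde\alpha}\Big),\qquad
 q_0=\rho\Big(\frac b\alpha-\frac{\tilde b}{\tilde\alpha}\Big).
\end{gather*}
Since $\theta_5=(1-\rho)\alpha b$ and $e_5\ne0$, one has $q_2\ne0$. By Eq.~\eqref{Q}, $Q$ is proportional to $(\lambda+c)P_b/(\alpha b)$ minus the same expression for the second key. Expanding,
\begin{equation}\label{Qtwo}
 q_2Q(\lambda)=L(\lambda)(q_2\lambda^2+q_1\lambda+q_0)-d\lambda^2 .
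\end{equation}
Also $\tilde s-s=x_I-\tilde x_I$, so Eqs.~\eqref{lap} give
\[
 \mathcal L(\tilde s-s)=-\frac{\kappa}{1-\rho}\,\frac WQ,\qquad
 W=dL-\frac\alpha b+\frac{\tilde\alpha}{\tilde b}.
\]
The polynomial $W$ is not zero, because $d=0$ and $q_2\ne0$ imply $\alpha\ne\tilde\alpha$. The function $\tilde s-s$ is bounded on $\R$, and $Q(0)\ne0$. Hence the poles of $W/Q$ are simple, nonzero and purely imaginary. Since $\deg W\le2$, there are two or four of them. Let $i\omega$ be one.

\emph{Two poles.} Then $d\ne0$ and $Q=(W/d)(\lambda^2+\omega^2)$, whose coefficient of $\lambda^3$ is $1$. By Eq.~\eqref{Qtwo}, $q_1=0$, and so
\[
 L(i\omega)(q_0-q_2\omega^2)+d\omega^2=0 .
\]
The imaginary part gives $q_0=q_2\omega^2$. Then $d=0$, a contradiction.

\emph{Four poles.} Then $Q$ is even, so Eq.~\eqref{Qtwo} gives $q_1=-q_2$ and $q_0=\beta q_2$. Evaluating it at $i\omega$,
\[
 q_2|L(i\omega)|^2+d\omega^2=0 .
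\]
After exchanging the two keys if necessary, $d>0>q_2$. This means that $b<\tilde b$ and $\alpha b>\tilde\alpha\tilde b$. Hence $\alpha>\tilde\alpha$ and $b/\alpha<\tilde b/\tilde\alpha$. As $\rho<0$, it follows that $q_0>0$, which contradicts $q_0=\beta q_2<0$.
\end{proof}

Theorem~\ref{th:one} also justifies the principle behind the search in~\cite{Orue07}. On a segment with a crossing, a receiver whose output coincides with a bounded band-limited signal must have the true key.

\section{Breaking the system from noisy samples}\label{sec:noise}

Fix a transmission for which $[0,T]$ is regular; two crossings in $(0,T)$ are enough. For a small error level $\eps$ put
\[
 \ell=\ln(1/\eps),\quad N=\lceil\ell\ln\ell\rceil,\quad r=\lceil\sqrt N\,\rceil,\quad h=N^{-2},\quad \delta=N^{-3}.
\]
The segment is divided into cells of length $\delta$. The \emph{samples} of a function are either its values at the left ends of the cells or its means over the cells. The opponent has the samples of $m$, each with an arbitrary error of size at most $\eps$.

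Throughout this section $\eps$ is sufficiently small, and $C$ denotes constants that depend on the transmission and on $T$, but not on $\eps$. The symbol $\|\cdot\|$ is the maximum norm on $[0,T]$. Let $\xi\in\R^7$ consist of the key and the state at time $0$, and let $X(\xi;m)$ be the first variable of the receiver. By Gronwall's inequality, $X$ is locally Lipschitz in $(\xi,m)$.

\subsection{Parameter determination}

The first three steps below use known ideas: corner detection by finite differences and one-sided polynomials~\cite{Arandiga05}, and polynomial extrapolation of noisy analytic data~\cite{Demanet19}. The estimates that are needed are proved afterwards.

\begin{enumerate}
\item Mark each block of $r+1$ consecutive cells on which the $r$-th difference of the data exceeds $e^{-r}$ in absolute value. Group together marked blocks at distance less than $h$. Let $H_j$ be the interval of radius $h$ about the midpoint of the $j$-th group.
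\item The groups leave stretches of cells between them and at the two ends. On each stretch, find by linear programming a polynomial of degree at most $N$ whose samples are within $3\eps$ of the data.
\item At each group let $\hat G$ be the right polynomial minus the left one. Let $k+1$ be the first order at which a derivative of $\hat G$ at the midpoint exceeds $1/N$ in absolute value. Locate the zero $\hat t_j$ of $\hat G^{(k)}$ in $H_j$ by $N$ bisections, and put $\sigma=-\operatorname{sign}\hat G^{(k+1)}(\hat t_j)$.
\item Solve Eq.~\eqref{gram} with the polynomials in place of the branches, using the labeling that makes the fifth entry positive. Apply Eqs.~\eqref{key} and~\eqref{state}.
\end{enumerate}
Let $\hat m$ be the piecewise polynomial that changes piece at the times $\hat t_j$. Running the receiver on $\hat m$, forwards and backwards from the estimated state, gives $\hat\xi$ and $\hat s=\hat m-X(\hat\xi;\hat m)$.

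By regularity and analyticity there is a least integer $\nu$ such that the vectors $\Phi^{(i)}(t_j)$, for $i\le\nu$ and all crossings $t_j$, span $\R^6$. In the generic case of Proposition~\ref{prop:jet}, $\nu\le5$. Let $k_*$ be the largest order of contact of $x$ with $\pm1$ on $[0,T]$.

\begin{theorem}\label{th:noise}
Steps 1--4 use at most $TN^3$ samples and a number of arithmetic operations polynomial in $N$. They need no information about the key or the plaintext. Their results satisfy $\|\hat m-m\|\le C\eps$ and
\[
 |\hat\xi-\xi|+\|\hat s-s\|\le C\eps N^A,\qquad A=\max(8+2\nu,\ 2k_*).
\]
\end{theorem}

\begin{proof}
\emph{Step 1.} Each branch is holomorphic in a complex neighborhood of $[-1,T+1]$. By Cauchy's estimate, the $r$-th differences of its samples are at most $C(Cr\delta)^r$. The errors add at most $2^r\eps$. Both terms are $o(e^{-r})$, so every marked block contains a crossing.

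Conversely, near a crossing $t_0$ the ciphertext is its left branch plus $G\,1_{t>t_0}$. Number the cells so that $t_0$ lies in cell $0$. Let $g_i$ be the samples of $G\,1_{t>t_0}$, and let $\Delta_i$ be their backward $r$-th differences. Then $g_i=0$ for $i<0$, and so
\[
 g_2=\Delta_2+r\Delta_1+\tfrac12r(r+1)\Delta_0 .
\]
By Lemma~\ref{lem:cross}, $|g_2|\ge\delta^{k+1}/C$. Hence one of these three differences is at least $\delta^{k+1}/(Cr^2)$ in absolute value, which is much larger than $e^{-r}$. The groups therefore correspond one-to-one to the crossings. Each group contains its crossing and has length at most $2(r+1)\delta=o(h)$.

\emph{Step 2.} Let $J$ be a stretch and $g$ its branch. Bernstein's approximation theorem gives a polynomial $g_N$ of degree at most $N$ with error at most $Ce^{-N/C}\le\eps$ in a fixed complex neighborhood of $[-1,T+1]$. Its samples are within $2\eps$ of the data, so the linear program is feasible with slack $\eps$. In the Chebyshev basis of $J$, its data can be rounded to $O(N)$ bits, and it is then solved in polynomial time.

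Let $\hat g$ be the solution and $q=\hat g-g_N$. Every cell of $J$ contains a point where $|q|\le5\eps$. Markov's inequality states that $\max_J|\dot q|\le2N^2|J|^{-1}\max_J|q|$. Since $\delta N^2\to0$, it follows that $\max_J|q|\le10\eps$.

Enlarge $J$ by $2h$ at each end. By the extremal property of the Chebyshev polynomial $T_N$, the maximum of $|q|$ grows by a factor of at most
\[
 T_N(1+4h/|J|)\le\exp\big(N\sqrt{8h/|J|}\big)\le C .
\]
Markov's inequality, used again, gives for each fixed $i$
\begin{equation}\label{fit}
 |\hat g^{(i)}-g^{(i)}|\le C\eps N^{2i}
\end{equation}
on the enlarged stretch, which contains the adjacent intervals $H_j$.

\emph{Step 3.} On $H_j$ one has $|G^{(i)}|\le Ch$ for $i\le k$, and $|G^{(k+1)}|\ge1/C$. By Eq.~\eqref{fit}, $k$ and $\sigma$ are found correctly, $\hat G^{(k)}$ is monotone on $H_j$, and $|\hat t_j-t_j|\le C\eps N^{2k}$. Between $\hat t_j$ and $t_j$ the two branches differ by at most $C|\hat t_j-t_j|^2\le\eps$. Hence $\|\hat m-m\|\le C\eps$.

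\emph{Step 4.} Use the norm $|||f|||^2=\sum_jh^{-1}\int_{H_j}f_j^2\,dt$. For each unit vector $e$, the function $e\cdot\Phi$ has at some crossing a Taylor coefficient of order at most $\nu$ and of size at least $1/C$. The Taylor remainder is $O(h^{\nu+1})$. Rescaling $H_j$ and using the equivalence of norms on polynomials of degree at most $\nu$,
\[
 |||e\cdot\Phi|||\ge h^\nu/C .
\]
By Eq.~\eqref{fit}, the estimates $\hat\Phi$ and $\hat F^{(4)}$ have errors at most $C\eps N^8=o(h^\nu)$. So the same lower bound holds for $\hat\Phi$, and the true $\theta$ leaves a residual of norm at most $C\eps N^8$. The computed $\hat\theta$ is the least-squares solution, and its residual is no larger. Therefore
\[
 |\hat\theta-\theta|\le C\eps N^8h^{-\nu}=C\eps N^{8+2\nu}.
\]
The same argument with the wrong labeling approximates the vector in Eq.~\eqref{swap}, so that labeling is rejected. Lemma~\ref{lem:inv}, the bound on $\hat t_j$ and Gronwall's inequality complete the proof.
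\end{proof}

Two other sources of error are covered by this theorem. A plaintext within $\eps$ of an admissible one changes the ciphertext by at most $C\eps$. If the channel adds white Gaussian noise of intensity at most $\eps^2N^{-4}$, each cell mean has an error of variance at most $\eps^2/N$. All the errors are then at most $\eps$ with probability at least $1-2TN^3e^{-N/2}$.

\subsection{Optimal precision}

A logarithmic loss cannot be avoided, and its exact exponent can be identified.

Keep the true ciphertext $m$ fixed, and perturb $\xi$ by $\eta$. Write $\alpha_1,\beta_1,b_1,c_1$ for the key components of $\eta$, and $a_1=b_1-c_1$. Let $V\eta=v$ be the first component of the solution of
\begin{align}\label{var}
 \dot v&=\alpha v_y-u(t)v+\alpha_1y-b_1x+a_1\sat(x),\nonumber\\
 \dot v_y&=-v_y+v_z,\\
 \dot v_z&=-\beta v_y-\beta_1y,\nonumber
\end{align}
started from the state components of $\eta$. Here $u=c$ on inner arcs and $u=b$ on outer arcs. The function $V\eta$ is linear in $\eta$, continuous in $t$, and analytic on each closed arc.

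The linearization of $\sat$ along the orbit is exact except where $||x|-1|\le C|\eta|$. That set of times has measure at most $C|\eta|^{1/k_*}$. Gronwall's inequality therefore gives
\begin{equation}\label{linz}
 \|X(\xi+\eta;m)-x-V\eta\|\le C|\eta|^{1+1/k_*}.
\end{equation}

\begin{lemma}\label{lem:p}
There is a least integer $p\ge1$ such that $V\eta\in C^p[0,T]$ only for $\eta=0$.
\end{lemma}

\begin{proof}
The subspaces $\{\eta:V\eta\in C^i\}$ of $\R^7$ decrease with $i$. It is enough to show that $\eta=0$ when $v=V\eta$ is infinitely differentiable. In that case $v$ is one analytic function on all the arcs. At each crossing, Eqs.~\eqref{var} give
\begin{align*}
 L(D)(D+c)v+[\beta_1(D+c)+c_1L(D)]x_I&=\alpha_1\dot m_I,\\
 L(D)(D+b)v+[\beta_1(D+b)+b_1L(D)]x_O&=\alpha_1\dot m_O+(a_1\beta+a\beta_1)\sigma .
\end{align*}
Apply $D+c$ to the second equation and $D+b$ to the first, and subtract. This removes $v$. Eqs.~\eqref{branches} give
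\begin{align*}
 L(D)(D+c)x_O&=L(D)(D+c)F+\alpha\dot m_I,\\
 L(D)(D+b)x_I&=\alpha\dot m_O+a\beta\sigma-L(D)(D+b)F .
\end{align*}
After these substitutions, the resulting equation says that
\[
 L(D)(D+b)(D+c)F-\alpha(D+c)\dot m_O+\alpha(D+b)\dot m_I-a\beta c\sigma
\]
has zero derivative in the key direction $(\alpha_1,\beta_1,b_1,c_1)$, with $F$, $m_I$ and $m_O$ held fixed. The displayed expression equals $F^{(4)}+\theta\cdot\Phi$. By regularity, the derivative of $\theta$ in that direction is zero. By Lemma~\ref{lem:inv}, the key components of $\eta$ vanish.

Now $v_y$ is analytic on the whole segment. The equations $\dot v+cv=\alpha v_y$ and $\dot v+bv=\alpha v_y$ each hold on an arc, and hence everywhere. Thus $av=0$, and then $v_y=v_z=0$.
\end{proof}

The jump of $\dot v$ at a crossing is $\pm av$. So $p=1$ exactly when the values of $V\eta$ at the crossings determine $\eta$.

Let $\mathcal A$ be the class of plaintexts that are holomorphic in a strip $|\operatorname{Im}t|<w$, with supremum there less than $M$. The numbers $w$ and $M$ are now known to the opponent.

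\begin{theorem}\label{th:opt}
Let $s\in\mathcal A$, and let $p$ be as in Lemma~\ref{lem:p}.
\begin{enumerate}
\item[(i)] One further step, using the same samples, gives $\xi'$ and $s'$ with
\[
 |\xi'-\xi|+\|s'-s\|\le C\eps\ln^p(1/\eps).
\]
\item[(ii)] There is another transmission, with plaintext in $\mathcal A$, whose ciphertext is within $\eps$ of $m$ on all of $[0,T]$. Its vector $\xi$ and its plaintext each differ from the true ones by at least $\eps\ln^p(1/\eps)/C$.
\end{enumerate}
\end{theorem}

Both transmissions in (ii) can produce the same observation. Hence no attack, whatever its sampling rate or running time, improves on (i) for both of them by more than a constant factor.

\begin{proof}
(i) Among the pairs with $|\xi'-\hat\xi|\le\eps e^r$ and $s'\in\mathcal A$, choose one that minimizes $\|\hat m-X(\xi';\hat m)-s'\|$ to within $\eps$. By Theorem~\ref{th:noise}, the true pair is among them and gives a value at most $C\eps$. Put $\eta=\xi'-\xi$. Then $|\eta|\le2\eps e^r$, so $|\eta|^{1+1/k_*}\le\eps$, and Eq.~\eqref{linz} gives
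\begin{equation}\label{close}
 \|V\eta+s'-s\|\le C\eps .
\end{equation}

The jumps of $V\eta$ are now isolated with test functions. Let $\psi(\tau)=\int\chi(\omega)e^{i\omega\tau}d\omega$, where $\chi$ is smooth, complex-valued and supported in $(1,2)$. Then $\psi$ is a Schwartz function, and
\[
 \int_0^\infty\frac{\tau^q}{q!}\psi(\tau)\,d\tau=\int\chi(\omega)(-i\omega)^{-q-1}d\omega .
\]
These functionals of $\chi$ are linearly independent. So there are functions $\psi_1,\dots,\psi_p$ of this form whose moments, for $1\le n,q\le p$, equal the Kronecker symbol $\delta_{nq}$. At a crossing $t_0$ put
\[
 \varphi_n(t)=\Lambda\psi_n(\Lambda\tau)e^{-\Lambda\tau^2},\qquad \tau=t-t_0,\qquad \Lambda=C_0\ell .
\]
The $L^1$ norms of these functions are bounded.

Let $g$ be $s'-s$, or a polynomial of degree at most $p$ with bounded coefficients. Shift the contour to $\operatorname{Im}t=w_0=\frac12\min(w,1)$. The factor $\psi_n$ gains $e^{-\Lambda w_0}$ and the Gaussian loses $e^{\Lambda w_0^2}$. Hence
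\[
 \Big|\int_\R g\varphi_n\,dt\Big|\le C\Lambda e^{-\Lambda w_0/2}.
\]
Outside a fixed neighborhood of $t_0$, the Gaussian makes the integrals exponentially small in $\Lambda$ as well. Choose $C_0$ so large that all these terms are $O(\eps)$.

Let $J_q$ be the jump of the $q$-th derivative of $V\eta$ at $t_0$. Near $t_0$,
\[
 V\eta=(\text{polynomial of degree}\le p)+\sum_{q=1}^pJ_q\frac{\tau_+^q}{q!}+O(|\eta|\,|\tau|^{p+1}).
\]
Integrating against $\varphi_n$ near $t_0$ and using Eq.~\eqref{close},
\[
 \Big|\sum_{q=1}^pJ_q\Lambda^{-q}\big(\delta_{nq}+O(1/\Lambda)\big)\Big|\le C\eps+C|\eta|\Lambda^{-p-1}.
\]
Let $E$ be the maximum of $|J_q|\Lambda^{-q}$ over $q\le p$ and all crossings. It follows that $E\le C\eps+C|\eta|\Lambda^{-p-1}$. By Lemma~\ref{lem:p}, $\max|J_q|$ is a norm of $\eta$, so $E\ge|\eta|\Lambda^{-p}/C$. Therefore $|\eta|\le C\eps\Lambda^p$. The bound on $s'-s$ follows from Eq.~\eqref{close}.

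(ii) Choose a unit vector $\eta$ with $v=V\eta\in C^{p-1}$. By Lemma~\ref{lem:p}, $v\ne0$. Its derivative of order $p-1$ is Lipschitz. Extend $v$ to a compactly supported function on $\R$ with the same property.

Let $v_\Lambda$ be obtained by multiplying the Fourier transform of $v$ by $\chi_0(\omega/\Lambda)$. Here $\chi_0$ is smooth, real and even, equals $1$ near $0$, and is supported in $[-1,1]$. The corresponding kernel has vanishing moments of all positive orders. Taylor's formula and the Fourier inversion formula give
\[
 \|v-v_\Lambda\|\le C\Lambda^{-p},\qquad |v_\Lambda(t)|\le C\Lambda e^{w\Lambda}\quad(|\operatorname{Im}t|<w).
\]
Take $\Lambda=\ell/(2w)$ and $\zeta=c_0\eps\Lambda^p$, with $c_0>0$ a small constant. Since $e^{w\Lambda}=\eps^{-1/2}$, the plaintext $\tilde s=s-\zeta v_\Lambda$ belongs to $\mathcal A$.

The transmitter $\xi+\zeta\eta$ emits exactly $m$ when it is fed with $m-X(\xi+\zeta\eta;m)$. By Eq.~\eqref{linz}, that input differs from $\tilde s$ by at most
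\[
 C\zeta\Lambda^{-p}+C\zeta^{1+1/k_*}=Cc_0\eps+o(\eps).
\]
By Gronwall's inequality, its ciphertext for the plaintext $\tilde s$ is within $\eps$ of $m$ if $c_0$ is small enough. The vector $\xi$ has moved by $\zeta$, and the plaintext by $\zeta\|v_\Lambda\|\ge\zeta/C$.
\end{proof}

Every $V\eta$ is Lipschitz, so the construction in (ii) works in every direction with exponent $1$. Each of the four key parameters is therefore uncertain by at least $\eps\ln(1/\eps)/C$.

\section{Conclusion}

The corners of the nonlinearity disclose the key of the system of~\cite{Kilic04,Gunay05}. For every key and every admissible plaintext, one crossing determines the key and the plaintext, and a segment without crossings does not determine the key. Two crossings reduce the attack to a linear system that is never singular. Enlarging the range of the parameters, or letting the plaintext overlap the whole spectrum of the oscillation, gives no protection. With noisy samples the key is computed in polylogarithmic time, and the optimal error for the plaintext has order $\eps\ln^p(1/\eps)$.

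These results concern the ideal model of Eqs.~\eqref{tx}, and no simulation or hardware test is reported. The bounds of Section~\ref{sec:noise} hold for small $\eps$, with constants and exponents that depend on the transmission. No running time is claimed for the extra step of Theorem~\ref{th:opt}, and a single degenerate crossing is covered only by the uniqueness theorem. With strong noise or rounded breakpoints, the filtering methods of~\cite{Orue07,Orue09} may remain preferable.

\begin{thebibliography}{99}
\bibitem{Pecora90} L. M. Pecora and T. L. Carroll. Synchronization in chaotic systems. \emph{Phys. Rev. Lett.}, 64:821--824, 1990.
\bibitem{Li07} S. Li, G. Alvarez, Z. Li, and W. A. Halang. Analog chaos-based secure communications and cryptanalysis: a brief survey. arXiv:0710.5455, 2007.
\bibitem{Arena95} P. Arena, S. Baglio, L. Fortuna, and G. Manganaro. Chua's circuit can be generated by CNN cells. \emph{IEEE Trans. Circuits Syst. I}, 42(2), 1995.
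\bibitem{Kilic04} R. K{\i}l{\i}\c{c}, M. Al\c{c}{\i}, and E. G\"unay. A SC-CNN-based chaotic masking system with feedback. \emph{Int. J. Bifurcat. Chaos}, 14(1):245--256, 2004.
\bibitem{Gunay05} E. G\"unay and M. Al\c{c}{\i}. Experimental confirmation of SC-CNN-based chaotic masking system. \emph{Int. J. Bifurcat. Chaos}, 15(12):4013--4018, 2005.
\bibitem{Milanovic96} V. Milanovi\'c and M. E. Zaghloul. Improved masking algorithm for chaotic communications systems. \emph{Electron. Lett.}, 32(1):11--12, 1996.
\bibitem{Orue07} A. B. Orue, G. Alvarez, F. Montoya, and C. Sanchez-Avila. Security problems with a SC-CNN-based chaotic masking secure communication system. arXiv:0706.2979, 2007.
\bibitem{Orue09} A. B. Orue, V. Fernandez, G. Alvarez, G. Pastor, M. Romera, F. Montoya, C. Sanchez-Avila, and S. Li. Breaking a SC-CNN-based chaotic masking secure communication system. \emph{Int. J. Bifurcat. Chaos}, 19(4):1329--1338, 2009.
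\bibitem{Dedieu97} H. Dedieu and M. J. Ogorza{\l}ek. Identifiability and identification of chaotic systems based on adaptive synchronization. \emph{IEEE Trans. Circuits Syst. I}, 44(10):948--962, 1997.
\bibitem{Liu08} Y. Liu and W. K. S. Tang. Cryptanalysis of chaotic masking secure communication systems using an adaptive observer. \emph{IEEE Trans. Circuits Syst. II}, 55(11):1183--1187, 2008.
\bibitem{Beth94} T. Beth, D. E. Lazic, and A. Mathias. Cryptanalysis of cryptosystems based on remote chaos replication. In \emph{Advances in Cryptology}, pages 318--331. Springer, 1994.
\bibitem{Liu04} L. Liu, X. Wu, and H. Hu. Estimating system parameters of Chua's circuit from synchronizing signal. \emph{Phys. Lett. A}, 324(1):36--41, 2004.
\bibitem{Anstett06} F. Anstett, G. Mill\'erioux, and G. Bloch. Chaotic cryptosystems: cryptanalysis and identifiability. \emph{IEEE Trans. Circuits Syst. I}, 53(12):2673--2680, 2006.
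\bibitem{Xu95} G. Xu, H. Liu, L. Tong, and T. Kailath. A least-squares approach to blind channel identification. \emph{IEEE Trans. Signal Process.}, 43(12):2982--2993, 1995.
\bibitem{Arandiga05} F. Ar\`andiga, A. Cohen, R. Donat, and N. Dyn. Interpolation and approximation of piecewise smooth functions. \emph{SIAM J. Numer. Anal.}, 43(1):41--57, 2005.
\bibitem{Demanet19} L. Demanet and A. Townsend. Stable extrapolation of analytic functions. \emph{Found. Comput. Math.}, 19:297--331, 2019.
\end{thebibliography}

\end{document}
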